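\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\op{\operatorname}
\newcommand\Branch{\op{Branch}}
\newcommand\Spec{\op{Spec}}
\newcommand\Sym{\op{Sym}}
\newcommand\Pic{\op{Pic}}
\newcommand\red{\mathrm{red}}
\newcommand\bA{\mathbf A}
\newcommand\bP{\mathbf P}
\newcommand\bZ{\mathbf Z}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cW{\mathcal W}
\newcommand\cZ{\mathcal Z}
\newcommand\eps{\varepsilon}

\newtheorem{maintheorem}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\begin{document}
\title[Projectivity of the moduli of branchvarieties]
{On the projectivity\\ of the moduli space of branchvarieties}
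\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D22, 14D23, 14C05}
\keywords{Moduli, Branchvariety, Projectivity, Chow form, Coarse moduli, Nonreduced scheme}

\begin{abstract}
We settle the projectivity problem for the moduli space of branchvarieties of Alexeev and Knutson. This space is always a scheme, and its reduction is projective over any noetherian base. The space itself is projective in positive characteristic, and also when the branchvarieties have components of at most one positive dimension. In characteristic zero projectivity fails in general. For every target of dimension at least two, one of these moduli spaces contains a complete curve on which every invertible sheaf has degree zero.
\end{abstract}
\maketitle

\section{Introduction.}
Alexeev and Knutson \cite{AK} compactified the moduli of subvarieties of a projective scheme $Y$ using only {\it reduced} limits. Such a limit need not be embedded in $Y$. It is a {\it branchvariety} of $Y$, that is, a geometrically reduced scheme with a finite morphism to $Y$. Their moduli space is a quotient in the sense of Keel and Mori, so the construction gives only a proper algebraic space. They observed that the natural determinant sheaves on it are not ample, and left open whether it is projective.

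Our aim is to answer this question. The answer depends on the characteristic, and the only obstruction lies in the nilpotent structure of the moduli space.

Let $S$ be a noetherian scheme and $Y\subset\bP^n_S$ a closed subscheme, flat over $S$. A branchvariety $X$ of $Y$ has a Hilbert polynomial $h$ and a degree sequence $b=(b_0,b_1,\dots)$, where $b_i$ is the total degree of the $i$-dimensional irreducible components of $X$. We write $\Branch^b_{h,Y}$ for the coarse moduli space, and we put $I(b)=\{i\,;\,b_i\neq0\}$.

\begin{maintheorem}\label{thm:A}
For any $S$, $Y$, $h$ and $b$, the space $\Branch^b_{h,Y}$ is a scheme, and its reduction is projective over $S$. The scheme $\Branch^b_{h,Y}$ itself is projective over $S$ in each of the following cases:
\begin{enumerate}
\item $\cO_S$ is annihilated by a positive integer,
\item $I(b)$ contains at most one positive integer.
\end{enumerate}
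\end{maintheorem}

The conditions (1) and (2) cannot be removed.

\begin{maintheorem}\label{thm:B}
Let $k$ be a field of characteristic zero.
\begin{enumerate}
\item For every $Y\subset\bP^n_k$ with $\dim Y\geq2$, there are $h$ and $b$ with $I(b)=\{1,2\}$ such that $\Branch^b_{h,Y}$ is not projective.
\item For every $I\subset\{0,\dots,n\}$ containing at least two positive integers, there are $h$ and $b$ with $I(b)=I$ such that $\Branch^b_{h,\bP^n_k}$ is not projective.
\end{enumerate}
In both cases the moduli space over $\bar k$ contains a complete curve on which all of its invertible sheaves have degree zero.
\end{maintheorem}

Thus, for a projective scheme $Y$ over a field, all the spaces $\Branch^b_{h,Y}$ are projective if and only if the characteristic is positive or $\dim Y\leq1$.

Chen and Coskun \cite{CC} treated connected complex branchcurves of arithmetic genus zero. Halpern-Leistner, Fernandez Herrero, Jones and Ramkumar \cite{HHJR} solved the problem for equidimensional branchvarieties. We claim no priority for that case, although our proof does not use their results. The strategy of finding an ample sheaf on a moduli space already known to be proper is Koll\'ar's \cite{Ko90}. Chow forms of generically flat families, and their behaviour over nonreduced bases, are studied in \cite{Ko96,Ko19}. Nonprojective thickenings of projective varieties are classical \cite[III, Exercise 5.9]{Ha}.

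The two theorems have a common source. Over a reduced base, the components of each dimension have a Chow form of their own, and these forms produce an ample sheaf. Over a nonreduced base, a curve component can acquire a first order deformation with a pole at a point where it meets a surface component, while the whole family stays flat. Moving this pole along the curve, we connect an infinitesimal translation to its opposite through a complete family. In characteristic zero an ample sheaf does not allow this.

The article is arranged as follows. Section~\ref{sec:moduli} collects what we need about the moduli stack. In Sections~\ref{sec:chow} and~\ref{sec:ample} we construct the Chow forms and prove Theorem~\ref{thm:A}. In Sections~\ref{sec:lattices} and~\ref{sec:pole} we construct the family with a pole, and in Section~\ref{sec:obstruction} we deduce Theorem~\ref{thm:B}.

\section{The moduli of branchvarieties}\label{sec:moduli}

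We first fix notation and recall the basic results of \cite{AK}.

\begin{defn}
A {\it family of branchvarieties} of $Y$ over a noetherian $S$-scheme $T$ is a finite morphism $f:X\to Y\times_ST$ such that $\pi:X\to T$ is flat with reduced geometric fibres. Let $L=f^*\cO(1)$. For a geometric point $t$ of $T$, let $X_t^{(i)}$ be the union of the $i$-dimensional irreducible components of $X_t$, with its reduced structure. We put $h(l)=\chi(X_t,L^l)$ and $b_i=\deg_LX_t^{(i)}$.
\end{defn}

\begin{thm}[{\cite[Theorem 0.4 and Sections 1, 2]{AK}}]\label{thm:AK}
The invariants $h$ and $b$ are locally constant in families. For fixed $h$ and $b$ the following hold.
\begin{enumerate}
\item The families form an algebraic stack $\cB$, proper over $S$, with finite stabilizer.
\item The stack $\cB$ has a coarse moduli space $p:\cB\to M=\Branch^b_{h,Y}$, which is a proper algebraic space over $S$.
\item There is $m>0$ such that $L^m$ is very ample and has no higher cohomology on every geometric fibre.
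\end{enumerate}
\end{thm}

\subsection{Finite covers}\label{subsec:covers}
We use two standard facts about such a stack. First, $p_*\cO_\cB=\cO_M$, and $M$ has a finite \'etale covering family by affine schemes $M_j$ (finitely many \'etale morphisms $M_j\to M$) with the following property. There is a finite locally free surjection $U_j\to\cB\times_MM_j$ of constant degree, where $U_j$ is an affine scheme finite over $M_j$. See \cite{KeM,Co}. Second, there is a finite surjective morphism from a scheme onto $\cB$ \cite[Theorem 2.7]{EHKV}.

\begin{lemma}\label{lemma:descent}
Let $(\cZ,Z)$ be either $(\cB,M)$ or $(\cB_\red,M_\red)$.
\begin{enumerate}
\item Every invertible sheaf on $\cZ$ has a positive power which is pulled back from $Z$.
\item An invertible sheaf on $Z$ is semiample if its pullback to $\cZ$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases $\cO_Z$ is a subsheaf of $p_*\cO_\cZ$. Let $\nu$ be a common multiple of the degrees of the covers $U_j$. We claim that $u^\nu\in\cO_Z$ for every local section $u$ of $p_*\cO_\cZ$.

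To see this, replace $M_j$ by an affine \'etale neighbourhood on which $u$ is defined. Pull $u$ back to the closed subscheme $U_j\times_\cB\cZ$ of $U_j$, and lift it to a function on $U_j$. The norm of the lift is a function on $\cB\times_MM_j$, hence on $M_j$. Its restriction to $\cZ$ is $u$ raised to the degree of the cover. This proves the claim.

If $H$ is invertible on $Z$, the claim shows that the $\nu$-th power of a section of $p^*H$ is a section of $H^\nu$. This gives (2).

If $\cL$ is invertible on $\cZ$, its pullback to $U_j\times_\cB\cZ$ is trivial locally over $M_j$, since $U_j$ is finite over $M_j$. Taking norms, we see that $\cL^\nu$ is trivial \'etale locally over $M$. The $\nu$-th powers of its transition functions lie in $\cO_Z^*$. Hence $\cL^{\nu^2}$ descends to $Z$.
\end{proof}

\begin{lemma}\label{lemma:nilpotent}
Suppose that $M_\red$ is a projective $S$-scheme. Then $M$ is a scheme, and an invertible sheaf on $M$ is $S$-ample if its restriction to $M_\red$ is. If moreover $q\cO_S=0$ for an integer $q>0$, then $M$ is projective over $S$.
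\end{lemma}
\begin{proof}
For the first two assertions see \cite[III, 3.6]{Kn} and \cite[II, 4.5.14]{EGA}. Suppose $q\cO_S=0$, and let $\cN$ be the nilradical of $\cO_M$. Since $(1+\cN^a)^q\subset1+\cN^{2a}$, the sheaf of groups $1+\cN$ has finite exponent, say $\nu$. So the $\nu$-th power map of $\cO_M^*$ factors through $\cO^*_{M_\red}$. Hence the $\nu$-th power of every invertible sheaf on $M_\red$ extends to $M$.
\end{proof}

\section{The Chow forms of the components}\label{sec:chow}

In this section and the next we take $Y=\bP^n_\bZ$, until the last step of the proof of Theorem~\ref{thm:A}. We fix $h\neq0$, $b$, and $m$ as in Theorem~\ref{thm:AK}.

\subsection{Chow forms}\label{subsec:chow}
For a family $\pi:X\to T$, the sheaf $\cE=\pi_*L^m$ is locally free of rank $r=h(m)$, and its formation commutes with base change. We embed $X$ in the projective bundle whose linear forms are the sections of $\cE$. In this embedding $X_t^{(i)}$ has degree $\beta_i=m^ib_i$. Let
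\[
\cW_i=(\Sym^{\beta_i}\cE^\vee)^{\otimes(i+1)}.
\]
Its sections are the forms $R(v_0,\dots,v_i)$ on $\cE^{i+1}$ of degree $\beta_i$ in each argument.

For $i\in I(b)$ and a geometric point $t$, the Chow form $R_t$ of $X_t^{(i)}$ is a nonzero element of $\cW_{i,t}$, unique up to a scalar. It has the following properties in every characteristic \cite[I.3]{Ko96}.
\begin{enumerate}
\item[(i)] $R_t(v_0,\dots,v_i)=0$ if and only if $v_0,\dots,v_i$ have a common zero on $X_t^{(i)}$. In particular $R_t$ determines $X_t^{(i)}$.
\item[(ii)] Suppose that the hyperplanes $v_l=0$ $(l\neq j)$ meet $X_t^{(i)}$ transversally in the points $z_1,\dots,z_{\beta_i}$. Then, as a function of $v_j$, the form $R_t$ is a nonzero multiple of $\prod_\mu v_j(z_\mu)$.
\end{enumerate}

\begin{lemma}\label{lemma:chow}
Let $T$ be reduced and $i\in I(b)$. There is a unique line subbundle of $\cW_i$ whose fibre at every geometric point $t$ is spanned by $R_t$.
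\end{lemma}
\begin{proof}
Over a reduced scheme a line subbundle is determined by its geometric fibres. This gives uniqueness, and it reduces existence to a construction on an \'etale neighbourhood of a given point $t_0$.

Call a tuple $(v_0,\dots,v_i)$ of elements of $\cE_{t_0}$ {\it good} if for each $j$ the hyperplanes $v_l=0$ $(l\ne j)$ meet $X_{t_0}^{(i)}$ transversally in $\beta_i$ smooth points of $X_{t_0}$, at none of which $v_j$ vanishes. Since $X_{t_0}$ is geometrically reduced and $L^m$ is very ample, a general tuple is good.

Let $w$ be the rank of $\cW_i$. Over the separable closure of $k(t_0)$ choose general tuples $\mathbf u=(u_0,\dots,u_i)$ and $\mathbf v^a=(v_0^a,\dots,v_i^a)$, $1\le a\le w$. Then all the mixed tuples
\[
\mathbf v^{a,j}=(v^a_0,\dots,v^a_{j-1},u_j,\dots,u_i)\qquad(0\le j\le i+1)
\]
are good, and evaluation at $\mathbf v^1,\dots,\mathbf v^w$ is an isomorphism on $\cW_{i,t_0}$. After passing to an \'etale neighbourhood of $t_0$, we may assume that the entries of these tuples are sections of $\cE$ and that evaluation is an isomorphism $\cW_i\simeq\cO_T^w$.

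Fix $a$ and $j\le i$. The tuples $\mathbf v^{a,j}$ and $\mathbf v^{a,j+1}$ differ only in the entry with index $j$. Consider the zero scheme in $X$ of their $i$ common entries. Let $Z$ be its open part on which $\pi$ is smooth of relative dimension $i$ and these entries meet the fibres transversally. Then $Z$ is \'etale over $T$ and has $\beta_i$ geometric points over $t_0$. Shrinking the \'etale neighbourhood, we get disjoint sections $z_1,\dots,z_{\beta_i}$ of $Z$ on which $u_j$ and $v_j^a$ do not vanish. Define the unit
\[
\rho_{a,j}=\prod_{\mu=1}^{\beta_i}z_\mu^*(v^a_j/u_j)\in\Gamma(T,\cO_T^*).
\]

Let $t$ be any geometric point of $T$. The points $z_\mu(t)$ are $\beta_i$ isolated points of the intersection of $X_t^{(i)}$ with $i$ hyperplanes. But $X_t^{(i)}$ also has degree $\beta_i$. By B\'ezout's inequality \cite[Example 8.4.2]{Fu}, the intersection has no other component. By \ref{subsec:chow}(ii), $R_t$ is therefore nonzero at $\mathbf v^{a,j}$, and
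\[
R_t(\mathbf v^{a,j+1})=\rho_{a,j}(t)\,R_t(\mathbf v^{a,j}).
\]
Let $R$ be the section of $\cW_i$ with $R(\mathbf v^a)=\prod_{j=0}^i\rho_{a,j}$ for all $a$. Its value at $t$ is $R_t/R_t(\mathbf u)$. So $R$ generates the required subbundle.
\end{proof}

\begin{defn}
By uniqueness, the subbundles of Lemma~\ref{lemma:chow} descend from a smooth atlas to $\cB_\red$. We denote their duals by $\Lambda_i$. The inclusion into $\cW_i$ is a nowhere vanishing section
\[
R_i\in\Gamma(\cB_\red,\Lambda_i\otimes\cW_i).
\]
We put $\Lambda=\bigotimes_{i\in I(b)}\Lambda_i$.
\end{defn}

\begin{lemma}\label{lemma:extend}
If $i\in I(b)$ is zero or is the largest element of $I(b)$, then $\Lambda_i$ extends to $\cB$.
\end{lemma}
\begin{proof}
Let $i=0$. The locus where $\pi$ is \'etale consists of the isolated points of the fibres. It is separated over the base and its fibres have constant degree $b_0$, so it is finite \'etale. The norm of $L^m$ along it is an invertible sheaf on $\cB$, and the norm of a section of $L^m$ is the Chow form. So this sheaf extends $\Lambda_0$.

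Let $i$ be the dimension of the fibres. We use the following result of Knudsen and Mumford \cite[Theorem 4 and the construction of the Chow divisor]{KnM}. Over any noetherian base, the invertible sheaf
\[
\Lambda'=\bigotimes_{j=0}^{i+1}\bigl(\det R\pi_*L^{mj}\bigr)^{(-1)^{i+1-j}\binom{i+1}{j}}
\]
comes with a section of $\Lambda'\otimes\cW_i$, compatible with base change, whose value at a geometric point is the Chow form of the $i$-dimensional cycle of the fibre. By the uniqueness in Lemma~\ref{lemma:chow}, $\Lambda'$ extends $\Lambda_i$.
\end{proof}

\section{The ample sheaf}\label{sec:ample}

We shall prove that
\[
\cH=\Lambda^{r+1}\otimes(\det\cE)^{-1}
\]
is ample on the reduced moduli space. The reducedness of the fibres enters through the next lemma.

\begin{lemma}\label{lemma:forms}
\begin{enumerate}
\item Each $\Lambda_i$ is generated by global sections.
\item There are $\delta>0$ and global sections $G_1,\dots,G_K$ of $\Lambda^\delta\otimes\Sym^\delta\cE^\vee$ on $\cB_\red$ which, at every geometric point $t$, have no common zero in $\cE_t\setminus\{0\}$.
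\end{enumerate}
\end{lemma}
\begin{proof}
Let $V=\Gamma(\bP^n_\bZ,\cO(m))$. Pullback by $f$ gives a homomorphism $V\otimes\cO\to\cE$. For variables $v_0,\dots,v_i$ in $V$ and $s$ in $\cE$, write
\[
R_i(v_0+s,v_1,\dots,v_i)=\sum_{j=0}^{\beta_i}R_{i,j}(s;v_0,\dots,v_i),
\]
where $R_{i,j}$ is homogeneous of degree $j$ in $s$. As a polynomial in the coordinates of $v_0,\dots,v_i$, the form $R_{i,j}$ has coefficients in $\Gamma(\cB_\red,\Lambda_i\otimes\Sym^j\cE^\vee)$.

At a geometric point $t$, the forms in $V_t$ have no base point on $X_t$. So $i+1$ general ones have no common zero on $X_t^{(i)}$. Hence the coefficients of $R_{i,0}$ generate $\Lambda_i$, which proves (1).

Now let $0\neq s\in\cE_t$. Since $X_t$ is reduced, there are $i$ and a closed point $x\in X_t^{(i)}$ with $s(x)\neq0$. Since $f$ is finite, we can choose $v_1,\dots,v_i\in V_t$ vanishing at $x$ and having only finitely many common zeros on $X_t^{(i)}$. Choose $v_0\in V_t$ vanishing at none of these zeros. By \ref{subsec:chow}(i), the polynomial
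\[
c\mapsto R_i(v_0+cs,v_1,\dots,v_i)
\]
is nonzero at $c=0$ and vanishes at $c=-(v_0/s)(x)$. So it is not constant, and some coefficient of some $R_{i,j}$ with $j\ge1$ does not vanish at $s$.

Let $\delta=(\max\beta_i)!$. Raise each coefficient of each $R_{i,j}$ $(j\geq1)$ to the power $\delta/j$. Multiply the result by each member of a finite set of generating sections of $\Lambda^\delta\otimes\Lambda_i^{-\delta/j}$, which exists by (1). These products satisfy (2).
\end{proof}

\begin{lemma}\label{lemma:semiample}
The sheaf $\Lambda^r\otimes(\det\cE)^{-1}$ is semiample on $\cB_\red$.
\end{lemma}
\begin{proof}
We recall the properties of the resultant of $r$ forms of degree $\delta$ in $r$ variables \cite{Jo}. It is an integral polynomial, of degree $\delta^{r-1}$ in the coefficients of each form. A linear substitution $g$ multiplies it by $(\det g)^{\delta^r}$. Over an algebraically closed field it vanishes exactly when the forms have a nontrivial common zero.

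Let $c_{al}$ be indeterminates, and consider
\[
\op{Res}\Bigl(\sum_lc_{1l}G_l,\ \dots,\ \sum_lc_{rl}G_l\Bigr).
\]
This is a polynomial in the $c_{al}$ whose coefficients are global sections of $(\Lambda^r\otimes(\det\cE)^{-1})^{\delta^r}$. At any geometric point the $G_l$ form a base point free system on $\bP^{r-1}$, so $r$ general combinations of them have no common zero. Hence these coefficients do not vanish simultaneously.
\end{proof}

\begin{lemma}\label{lemma:curves}
Let $X\to T$ be a family over a connected smooth projective curve over an algebraically closed field. If $\deg_T\cH=0$, then all its closed fibres are isomorphic as branchvarieties.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lemma:forms} and~\ref{lemma:semiample}, $\cH$ is the product of the semiample sheaves $\Lambda_i$ and $\Lambda^r\otimes(\det\cE)^{-1}$. Each of them therefore has degree zero on $T$. So the $\Lambda_i$ are trivial on $T$, and $\deg\cE=0$.

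We show that $\cE$ becomes trivial on a finite cover of $T$. Let $\bP\to T$ be the bundle of lines in $\cE$, with tautological subbundle $\cO_\bP(-1)$. The $G_l$ generate $\cO_\bP(\delta)$, so they define a morphism $\bP\to\bP^{K-1}$. We have $\dim\bP=r$ and $c_1(\cO_\bP(1))^r=-\deg\cE=0$. Hence the image has dimension less than $r$, and every closed point of $\bP$ lies on a contracted irreducible curve. Such a curve dominates $T$, because $\cO_\bP(1)$ is ample on the fibres. The restriction of $\cO_\bP(\delta)$ to it is trivial.

Take $r$ lines spanning one fibre $\cE_{t_0}$, and take such a curve through each of them. Normalize these curves, and normalize a component of their fibre product over $T$ through the point given by the $r$ lines. We obtain a finite cover $T'\to T$ and a homomorphism
\[
N_1\oplus\dots\oplus N_r\longrightarrow\cE_{T'}
\]
which is an isomorphism at one point, where the $N_j$ are invertible and $N_j^\delta$ is trivial. Both sides have degree zero, so it is an isomorphism everywhere. A torsion invertible sheaf becomes trivial on a finite cover. So after replacing $T$ by a finite cover we may assume that $\cE$ is trivial.

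Now $X\subset\bP^{r-1}\times T$. The coefficients of the $R_i$ are regular functions on $T$, hence constants. Thus each $X_t^{(i)}\subset\bP^{r-1}$ is independent of $t$, and so is the reduced scheme $X_t$. The homomorphism $V\otimes\cO_T\to\cE$ is constant as well. It determines the composite of $f_t$ with the $m$-th Veronese embedding of $\bP^n$. Hence $f_t$ is independent of $t$.
\end{proof}

\begin{thm}\label{thm:ample}
Some positive power of $\cH$ is pulled back from $M_\red$. If $H$ is any invertible sheaf on $M_\red$ whose pullback is a positive power of $\cH$, then $M_\red$ is a projective $\bZ$-scheme and $H$ is ample.
\end{thm}
\begin{proof}
By Lemma~\ref{lemma:descent} such a sheaf $H$ exists and is semiample. So a power of $H$ defines a morphism $\psi$ from $M_\red$ to a projective space over $\bZ$.

Suppose that a geometric fibre of $\psi$ has positive dimension. Using a finite cover of $\cB$ by a scheme, as in \ref{subsec:covers}, we find a family over a smooth projective curve whose image in $M$ is a curve in this fibre. This contradicts Lemma~\ref{lemma:curves}. Hence $\psi$ is proper and quasi-finite, that is, finite.
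\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For general $S$ and $Y$, the natural morphism
\[
\Branch^b_{h,Y}\longrightarrow\Branch^b_{h,\bP^n_\bZ}\times_\bZ S
\]
is proper and injective on geometric points, hence finite. By Theorem~\ref{thm:ample}, the reduction of $\Branch^b_{h,Y}$ is projective over $S$. Lemma~\ref{lemma:nilpotent} shows that $\Branch^b_{h,Y}$ is a scheme, and proves case (1).

In case (2) it again suffices to treat $Y=\bP^n_\bZ$. By Lemma~\ref{lemma:extend} all the $\Lambda_i$ extend to $\cB$, hence so does $\cH$. A power of the extension descends to $M$ by Lemma~\ref{lemma:descent}. The descended sheaf is ample by Theorem~\ref{thm:ample} and Lemma~\ref{lemma:nilpotent}.
\end{proof}

\section{Branchvarieties of $\bP^1\times E$}\label{sec:lattices}

From now on $k$ is an algebraically closed field of characteristic zero, and all base schemes $T$ are of finite type over $k$. Let $E$ be an elliptic curve over $k$ with origin $o$. We put $P=\bP^1\times E$ and $P_T=P\times T$, and we denote by $x$ the coordinate of $\bP^1$. For $\xi\in E(T)$, we write $\tau_\xi$ for the translation by $\xi$ on $E\times T$ and on $P_T$.

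\begin{defn}\label{defn:admissible}
Let $J$ be a $T$-flat coherent sheaf on $P_T$ with a commutative and associative $\cO$-bilinear multiplication, not required to have a unit. Let $\sigma:J\to\cO_{P_T}$ be $\cO$-linear and multiplicative. Adjoining a unit to $J$, we obtain a finite $P_T$-scheme
\[
X(J)=\Spec(\cO_{P_T}\oplus J).
\]
It has two sections $s_1$ and $s_2$ over $P_T$, given by $(u,g)\mapsto u$ and $(u,g)\mapsto u+\sigma(g)$.

We call $J=(J,\sigma)$ an {\it admissible algebra} over $T$ if every geometric fibre of $X(J)\to T$ is reduced and has exactly three irreducible components: the images of $s_1$ and $s_2$, and a curve which maps onto $\bP^1\times\{e\}$ for some point $e$ of $E$.
\end{defn}

Admissible algebras are preserved by base change, by the $\tau_\xi^*$, and by the substitution $x\mapsto1/x$. We shall construct them from sheaves which have a multiplication only on an open set.

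\begin{defn}\label{defn:lattice}
Let $\Theta\subset P_T$ be the pullback of a relative effective Cartier divisor on $\bP^1\times T$ over $T$, and let $j:U\to P_T$ be the inclusion of its complement. Let $C\subset U$ be a relative effective Cartier divisor whose geometric fibres are of the form $(\bP^1\times\{e\})\cap U_t$. Put
\[
A=\cI_C\times\cO_C.
\]
This is an ideal in the sheaf of rings $\cO_U\times\cO_C$. A {\it lattice} for $(\Theta,C)$ is a coherent $\cO_{P_T}$-submodule $F\subset j_*A$ such that
\begin{enumerate}
\item[(i)] $F|_U=A$, and $F$ is flat over $T$,
\item[(ii)] no associated point of a geometric fibre $F_t$ lies on $\Theta_t$,
\item[(iii)] the first projection maps $F$ into $\cO_{P_T}$.
\end{enumerate}
\end{defn}

We recall that a homomorphism of $T$-flat coherent sheaves which is injective on all fibres is injective with $T$-flat cokernel \cite[IV, 11.3.7]{EGA}. So by (i) and (ii), a local equation of $\Theta$ stays injective on $F$ after any base change. Hence the base change of a lattice is again a lattice, generated by the images of any local generators of $F$.

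\begin{lemma}\label{lemma:algebra}
Let $F$ be a lattice. For all large $N$, the subsheaf $F(-N\Theta)\subset j_*A$ is closed under multiplication. It is then an admissible algebra, with $\sigma$ the first projection. For fixed $N$ this construction commutes with base change.
\end{lemma}
\begin{proof}
We have $j_*A=\bigcup_NF(N\Theta)$. So the coherent subsheaf $F\cdot F$ is contained in $F(N\Theta)$ for all large $N$. Then $J=F(-N\Theta)$ satisfies $J\cdot J\subset J$. The sheaf $J$ is flat over $T$ and commutes with base change. So does its multiplication, which is determined by its restriction to $U$.

Over $U$, the map $(u,(g,g'))\mapsto((u,u+g),u+g')$ is an isomorphism of algebras
\[
\cO_U\oplus A\simeq(\cO_U\times_{\cO_C}\cO_U)\times\cO_C.
\]
Hence the part of $X(J)_t$ over $U_t$ is the disjoint union of $C_t$ and of two copies of $U_t$ glued along $C_t$. By (ii), $X(J)_t$ has no associated point over $\Theta_t$. So it is reduced and has the required components.
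\end{proof}

\section{A deformation with a pole}\label{sec:pole}

\subsection{The divisors $\Theta$ and $C$}\label{subsec:data}
Choose an affine neighbourhood $E^\circ$ of $o$ and a regular function $y$ on $E^\circ$ whose only zero is a simple zero at $o$. Let $\Gamma$ be another projective line, with coordinate $\gamma$. We work over
\[
T=\Gamma\times\Spec k[\eps],\qquad\eps^2=0.
\]
On $Q=\bP^1\times\Gamma$ consider the divisors $\Delta=\{x=\gamma\}$, $D_0=\{x=0\}$ and $D_\infty=\{x=\infty\}$. We use the same letters for their pullbacks to $P_T$. Put
\[
\Theta=\Delta+D_0+D_\infty,\qquad
\varphi=\frac{x+\gamma}{x-\gamma},\qquad
z=y+\eps\varphi .
\]
The function $\varphi$ is regular on $Q\setminus\Delta$. So the equation $z=0$ defines a relative Cartier divisor $C$ in $P_T\setminus\Delta$, supported on $\{e=o\}$. We denote its restriction to $U=P_T\setminus\Theta$ by $C$ as well.

Thus $C$ is a first order deformation of $\bP^1\times\{o\}$ with a pole at $x=\gamma$. For $\gamma=0$ and $\gamma=\infty$ we have $\varphi=1$ and $\varphi=-1$, respectively, and the pole disappears. The involution
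\[
\iota:(x,\gamma,\eps)\mapsto(1/x,1/\gamma,-\eps)
\]
preserves $z$, $C$ and $\Theta$.

We cover $Q$ by the three open sets
\[
Q_0=\{x\neq\infty,\ \gamma\neq\infty\},\qquad
Q_\infty=\{x\neq0,\ \gamma\neq0\},\qquad
Q_1=Q\setminus\Delta .
\]
On the affine open set $Q_0\times E^\circ\times\Spec k[\eps]$ of $P_T$, the divisor $\Theta$ has the equation $\theta=x(x-\gamma)$. On this open set consider the following sections of $j_*A$:
\begin{equation}\label{eq:generators}
g_1=\Bigl(-2\eps y,\ \frac{x-\gamma}{x}\Bigr),\qquad
g_2=\bigl((x-\gamma)z,\ 0\bigr),\qquad
g_3=(y^2,\ 1).
\end{equation}
Their first entries lie in $\cI_C$, because $\eps y=\eps z$ and $y^2=z(y-\eps\varphi)$. These entries are regular on the whole open set, because $(x-\gamma)z=(x-\gamma)y+\eps(x+\gamma)$.

\begin{lemma}\label{lemma:local}
The sheaf $F_0$ generated by $g_1,g_2,g_3$ satisfies the conditions of Definition~\ref{defn:lattice} on $Q_0\times E^\circ\times\Spec k[\eps]$.
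\end{lemma}
\begin{proof}
We have just checked (iii). Next we have the relations
\begin{align}
xg_1+(y+\eps)g_2-(x-\gamma)g_3&=0,\label{eq:rel1}\\
(y-\eps)g_1+2\eps g_3&=0.\label{eq:rel2}
\end{align}
Indeed, the first entry of the left side of \eqref{eq:rel1} is
\[
-2\eps xy+(x-\gamma)y^2+\eps(x+\gamma)y+\eps(x-\gamma)y-(x-\gamma)y^2=0,
\]
and its second entry is $(x-\gamma)-(x-\gamma)=0$. The first entry of the left side of \eqref{eq:rel2} is $-2\eps y^2+2\eps y^2=0$. Its second entry vanishes because on $C$ we have
\[
y-\eps=-\eps(\varphi+1)=-\frac{2\eps x}{x-\gamma}.
\]

Let $\widetilde F$ be the module with generators $\tilde g_1,\tilde g_2,\tilde g_3$ and the two relations \eqref{eq:rel1} and \eqref{eq:rel2}. It maps onto $F_0$. On a geometric fibre over $T$ its relation matrix is
\[
\begin{pmatrix}x&y&\gamma-x\\ y&0&0\end{pmatrix}.
\]
This matrix has the nonzero minor $-y^2$, so it defines an injective homomorphism $\cO^2\to\cO^3$. Hence $\widetilde F$ is flat over $T$.

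Each fibre $\widetilde F_t$ has projective dimension at most one on a smooth surface, so it has no closed associated point. It is locally free outside $\{y=0\}$. So its associated points are among the generic points of the surface and of the curve $\{y=0\}$. Neither lies on $\Theta_t$. In particular $\theta$ is injective on $\widetilde F$.

It remains to show that $\widetilde F[1/\theta]\to A$ is an isomorphism, for then $\widetilde F=F_0$. Once $\theta$ is inverted, \eqref{eq:rel1} eliminates $\tilde g_1$. The relation \eqref{eq:rel2}, multiplied by $x$, becomes
\[
z\,\tilde g=0,\qquad\text{where}\quad
\tilde g=(x-\gamma)\tilde g_3-(y-\eps\varphi)\tilde g_2 .
\]
Thus $\widetilde F[1/\theta]=\cO_U\,\tilde g_2\oplus\cO_C\,\tilde g$. The images of $\tilde g_2$ and $\tilde g$ are $((x-\gamma)z,0)$ and $(0,x-\gamma)$. They are bases of the two factors of $A=\cI_C\times\cO_C$.
\end{proof}

\begin{lemma}\label{lemma:global}
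There is an $\iota$-invariant lattice $F$ for $(\Theta,C)$ which is equal to $F_0$ over $Q_0\times E^\circ$ and to
\[
F_1=\cI_C\times\cO_C(D_0+D_\infty)
\]
over $Q_1\times E$.
\end{lemma}
\begin{proof}
We define $F$ to be $F_0$ over $Q_0\times E^\circ$, $\iota^*F_0$ over $Q_\infty\times E^\circ$, $F_1$ over $Q_1\times E$, and $\cO$ over $Q\times(E\setminus\{o\})$. Each of these satisfies the conditions of Definition~\ref{defn:lattice} on its open set, and the last two are $\iota$-invariant. We check that they agree on the overlaps.

Where $y$ is invertible, $C$ is empty. There the $g_l$ are regular functions and $g_3$ is a unit, so $F_0=\cO$. Also $F_1=\cO$ outside $\{e=o\}$.

Over $Q_0\cap Q_1$, the element $g_2$ generates $\cI_C\times0$, and the first entries of $g_1$ and $g_3$ lie in $\cI_C$. Their second entries generate $x^{-1}\cO_C$. So $F_0=F_1$ there.

Over $Q_0\cap Q_\infty$, the functions $x$ and $\gamma$ are units. By \eqref{eq:rel1}, $F_0$ is generated there by $g_2$ and $g_3$. Since $\iota^*g_2=-g_2/(x\gamma)$ and $\iota^*g_3=g_3$, we get $\iota^*F_0=F_0$.

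The remaining overlaps follow by applying $\iota$.
\end{proof}

\subsection{The lattice $F'$}\label{subsec:Fprime}
We need one more lattice, over the affine line $\bA^1=\Spec k[\eta]$. Let
\[
\Theta'=2D_0+D_\infty,\qquad C'=\bP^1\times\{o\}\times\bA^1 .
\]
Let $F'$ be the kernel of the surjection
\[
\cI_{C'}\times\cO_{C'}(D_\infty)\longrightarrow\cO_{\{(0,o)\}\times\bA^1},\qquad
(yu,w)\mapsto(u-\eta w)|_{x=y=0}.
\]
The source and the target are flat over $\bA^1$. So $F'$ is flat, and its fibres are subsheaves of the fibres of the source. Hence $F'$ is a lattice for $(\Theta',C')$. Over $\{x\neq\infty\}\times E^\circ$ it is generated by
\begin{equation}\label{eq:Fprime}
(\eta y,\ 1),\qquad(xy,\ 0),\qquad(y^2,\ 0).
\end{equation}

Let $\xi\in E(k[\eps])$ be the point which reduces to $o$ and satisfies $y(\xi)=\eps$. It is a nonzero tangent vector of $E$.

\begin{thm}\label{thm:family}
There are an admissible algebra $J$ over $\Gamma\times\Spec k[\eps]$ and admissible algebras $J'$ and $J''$ over $\bA^1$ such that, over $\Spec k[\eps]$,
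\[
J|_{\gamma=0}\simeq\tau_\xi^*\bigl(J'|_{\eta=-2\eps}\bigr),\qquad
J|_{\gamma=\infty}\simeq\tau_{-\xi}^*\bigl(J''|_{\eta=2\eps}\bigr).
\]
\end{thm}
\begin{proof}
For $\gamma=0$, the divisor $\Theta$ restricts to $\Theta'$ and $z$ restricts to $y+\eps$. We have $\tau_\xi^*y=y+\eps\,\partial y$, where $\partial$ is the invariant vector field with $\partial y(o)=1$. Writing $\partial y=1+yu$, we get
\[
\tau_\xi^*y=z\,(1+\eps u).
\]
So $\tau_\xi^*C'=C|_{\gamma=0}$. We claim that $F|_{\gamma=0}=\tau_\xi^*(F'|_{\eta=-2\eps})$.

Over $\{x\neq0\}$, both sides are $\cI_C\times\cO_C(D_\infty)$. Outside $\{e=o\}$, both are $\cO$. Over $\{x\neq\infty\}\times E^\circ$, by \eqref{eq:generators} the left side is generated by
\[
g_1=(-2\eps y,\ 1),\qquad g_2=(xz,\ 0),\qquad g_3-g_1=(y^2+2\eps y,\ 0)=(z^2,\ 0).
\]
Up to units, these are the pullbacks by $\tau_\xi$ of the elements \eqref{eq:Fprime} with $\eta=-2\eps$. This proves the claim.

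Choose one $N$ for which Lemma~\ref{lemma:algebra} applies to both $F$ and $F'$. Put $J=F(-N\Theta)$ and $J'=F'(-N\Theta')$. The claim gives the first isomorphism. Let $J''$ be obtained from $J'$ by the substitution $x\mapsto1/x$. The algebra $J$ is $\iota$-invariant, and $\eps\mapsto-\eps$ sends $\xi$ to $-\xi$. So applying $\iota$ to the first isomorphism gives the second.
\end{proof}

\section{The obstruction to projectivity}\label{sec:obstruction}

Let $J_0=J'|_{\eta=0}$, an admissible algebra over $k$. For any admissible algebra $I$ over $T$, let $I^E$ be the admissible algebra over $E\times T$ formed by its translates. That is, $I^E$ is the pullback of $I$ under the morphism
\[
\bP^1\times E\times(E\times T)\to\bP^1\times E\times T,\qquad(x,e',e,t)\mapsto(x,e'+e,t).
\]

\begin{lemma}\label{lemma:degree zero}
Let $Z$ be an algebraic space over $k$. Suppose that to each admissible algebra $I$ over each $T$ there is assigned a morphism $\Phi(I):T\to Z$, which depends only on the isomorphism class of $I$ and is compatible with base change. Then the pullback under
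\[
\Phi(J_0^E):E\to Z
\]
of any invertible sheaf on $Z$ has degree zero.
\end{lemma}
\begin{proof}
Let $H$ be an invertible sheaf on $Z$. For $I$ over $T$, the sheaf $\Phi(I^E)^*H$ on $E\times T$ defines a morphism
\[
\alpha(I):T\to\Pic_{E/k}.
\]
It is compatible with base change in $T$. For $\zeta\in E(T)$, the algebra $(\tau_\zeta^*I)^E$ is the base change of $I^E$ by the automorphism $\tau_\zeta$ of $E\times T$. Hence $\alpha(\tau_\zeta^*I)=\tau_\zeta^*\alpha(I)$.

Let $\lambda:E\simeq\Pic^0_{E/k}$ be the principal polarization. On the component $\Pic^d_{E/k}$, the operation $\tau_\zeta^*$ is the addition of $d\lambda(\zeta)$.

Every connected component of $\Pic_{E/k}$ is a curve of genus one. So $\alpha(J')$ and $\alpha(J'')$, which are defined on $\bA^1$, are constant. Let $\alpha'$ and $\alpha''$ in $\Pic_{E/k}(k)$ be their values, and let $d'$ and $d''$ be the degrees of these values. We must show that $d'=0$.

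For the same reason, $\alpha(J)$ maps the underlying space of $\Gamma\times\Spec k[\eps]$ to one point. So it factors through an affine open set. The ring of global functions on $\Gamma\times\Spec k[\eps]$ is $k[\eps]$, hence $\alpha(J)$ factors through $\Spec k[\eps]$. In particular its restrictions to $\gamma=0$ and $\gamma=\infty$ are equal. By Theorem~\ref{thm:family} this means that
\[
\alpha'+d'\lambda(\xi)=\alpha''-d''\lambda(\xi)\qquad\text{in }\Pic_{E/k}(k[\eps]).
\]
Reducing modulo $\eps$, we get $\alpha'=\alpha''$, and so $d'=d''$. Therefore $2d'\lambda(\xi)=0$. Since $\lambda(\xi)$ is a nonzero tangent vector and $k$ has characteristic zero, $d'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Coarse moduli spaces commute with extension of the ground field, and projectivity is preserved by it. So we may assume that $k$ is algebraically closed.

In each case we shall turn every admissible algebra into a family of branchvarieties of $Y$, compatibly with base change, where $Y=\bP^n$ in case (2). This defines $\Phi$ with values in the disjoint union $Z$ of all the $\Branch^b_{h,Y}$. The image of $\Phi(J_0^E)$ lies in a single $\Branch^b_{h,Y}$, and every invertible sheaf on that space extends to $Z$. By Lemma~\ref{lemma:degree zero}, it then suffices to check that $I(b)$ is as stated and that $\Phi(J_0^E)$ is not constant.

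\smallskip
(1) Let $\Sigma$ be the normalization of an irreducible surface in $Y$, and choose a finite morphism $q:\Sigma\to\bP^2$. Since $\Sigma$ is Cohen--Macaulay, $q$ is flat. It is \'etale outside a plane curve $B$.

Choose a double cover $E\to\bP^1$, and consider the finite morphism
\[
P=\bP^1\times E\to\bP^1\times\bP^1\to\Sym^2\bP^1=\bP^2 .
\]
It maps each $\bP^1\times\{e\}$ onto a tangent line $\ell_e$ of a fixed smooth conic. After composing with a general projective transformation, we may assume that none of the $\ell_e$ is contained in $B$.

To an admissible algebra $I$ over $T$ we attach
\[
X(I)\times_{\bP^2}\Sigma\longrightarrow\Sigma\times T\longrightarrow Y\times T .
\]
This morphism is finite, and its source is flat over $T$. A geometric fibre of the source is finite and flat over the reduced scheme $X(I)_t$, and it is \'etale over the generic points of $X(I)_t$. So it is reduced, and the dimensions of its irreducible components are exactly $1$ and $2$.

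For $I=\tau_e^*J_0$, the image in $Y$ of the one-dimensional components is the image of $q^{-1}(\ell_{-e})$. As $e$ varies, these curves sweep out a surface. Hence $\Phi(J_0^E)$ is not constant.

\smallskip
(2) To keep the notation apart, we write $\mathsf I$ for the given set of dimensions. Choose $i<j$ in $\mathsf I$ with $i\geq1$. Put $P'=P\times\bP^{j-i-1}$, and embed $P$ in $P'$ as a fibre of the second projection. For an admissible algebra $I$ over $T$, we attach two copies of $P'_T$ to $X=X(I)$ along $s_1$ and $s_2$. That is, we let $X'$ be the finite $P'_T$-scheme with
\[
\cO_{X'}=\ker\bigl(\cO_X\oplus\cO_{P'_T}^{\oplus2}\longrightarrow\cO_{P_T}^{\oplus2}\bigr),
\]
where the map is the difference of $(s_1^*,s_2^*)$ and restriction. This is a surjection of $T$-flat sheaves. So $X'$ is flat over $T$, and its formation commutes with base change.

The structure sheaf of a geometric fibre $X'_t$ is a subring of $\cO_{X_t}\times\cO_{P'}\times\cO_{P'}$, so $X'_t$ is reduced. It is the union of the images of the two copies of $P'$ and the image of the curve component of $X_t$. The kernel of $\cO_{X'_t}\to\cO_{P'}^{\oplus2}$ equals the kernel of $\cO_{X_t}\to\cO_P^{\oplus2}$, which is not zero. So the two copies of $P'$ do not cover $X'_t$, and the curve is still an irreducible component. Thus the components of $X'_t$ have dimensions $1$ and $j-i+1$.

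Choose a finite morphism $P'\times\bP^{i-1}\to\bP^j\subset\bP^n$. Then $X'\times\bP^{i-1}$ is a family of branchvarieties of $\bP^n$ with components of dimensions $i$ and $j$. We take its disjoint union with a constant linear space of dimension $l$, for each $l\in\mathsf I\setminus\{i,j\}$. The resulting family has $I(b)=\mathsf I$.

For $I=\tau_e^*J_0$, the $i$-dimensional component has the same image in $\bP^n$ as $\bP^1\times\{-e\}\times\bP^{i-1}$. As $e$ varies, these images sweep out a variety of dimension $i+1$. Hence $\Phi(J_0^E)$ is not constant.
\end{proof}

\begin{rem}
Alexeev and Knutson raised the possibility that some linear combination of the sheaves $\det\pi_*L^l$ is ample \cite[Introduction]{AK}. These sheaves are defined on the whole stack. So in the examples of Theorem~\ref{thm:B} no such combination is ample, even on the reduced moduli space. When $I(b)=\{1,2\}$, Lemma~\ref{lemma:extend} and Theorem~\ref{thm:ample} locate the obstruction exactly: in these examples no positive power of the Chow sheaf $\Lambda_1$ of the curve components extends from $\cB_\red$ to $\cB$.
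\end{rem}

\begin{thebibliography}{EHKV}

\bibitem[AK]{AK} V. Alexeev and A. Knutson, {\it Complete moduli spaces of branchvarieties}, J. Reine Angew. Math. {\bf 639} (2010), 39--71. Numbering as in arXiv:math/0602626.

\bibitem[CC]{CC} D. Chen and I. Coskun, with an appendix by C. Crissman, {\it Towards Mori's program for the moduli space of stable maps}, arXiv:0905.2947.

\bibitem[Co]{Co} B. Conrad, {\it The Keel--Mori theorem via stacks}, notes, 2005.

\bibitem[EHKV]{EHKV} D. Edidin, B. Hassett, A. Kresch and A. Vistoli, {\it Brauer groups and quotient stacks}, Amer. J. Math. {\bf 123} (2001), 761--777.

\bibitem[EGA]{EGA} A. Grothendieck and J. Dieudonn\'e, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique} II, IV, Publ. Math. IH\'ES {\bf 8} (1961), {\bf 28} (1966).

\bibitem[Fu]{Fu} W. Fulton, {\it Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[HHJR]{HHJR} D. Halpern-Leistner, A. Fernandez Herrero, T. Jones and R. Ramkumar, {\it Projectivity of the moduli of equidimensional branchvarieties}, preprint, 2024.

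\bibitem[Ha]{Ha} R. Hartshorne, {\it Algebraic geometry}, Graduate Texts in Math. {\bf 52}, Springer, 1977.

\bibitem[Jo]{Jo} J.-P. Jouanolou, {\it Le formalisme du r\'esultant}, Adv. Math. {\bf 90} (1991), 117--263.

\bibitem[KeM]{KeM} S. Keel and S. Mori, {\it Quotients by groupoids}, Ann. of Math. {\bf 145} (1997), 193--213.

\bibitem[KnM]{KnM} F. Knudsen and D. Mumford, {\it The projectivity of the moduli space of stable curves I: Preliminaries on ``det'' and ``Div''}, Math. Scand. {\bf 39} (1976), 19--55.

\bibitem[Kn]{Kn} D. Knutson, {\it Algebraic spaces}, Lecture Notes in Math. {\bf 203}, Springer, 1971.

\bibitem[Ko90]{Ko90} J. Koll\'ar, {\it Projectivity of complete moduli}, J. Differential Geom. {\bf 32} (1990), 235--268.

\bibitem[Ko96]{Ko96} J. Koll\'ar, {\it Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Ko19]{Ko19} J. Koll\'ar, {\it Families of divisors}, arXiv:1910.00937.

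\end{thebibliography}
\end{document}
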